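\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\rep}{\mathsf{rep}_{dg}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
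\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Wedderburn's theorem fails for DG categories]{Wedderburn's theorem fails in the Morita homotopy theory of DG categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morita homotopy category of dg categories is closed symmetric monoidal, so it has Azumaya algebras and a Brauer group. We prove that over an algebraically closed field of characteristic zero this group is non-trivial, and not even finitely generated. The examples are derived categories of abelian fourfolds with a twisted convolution product. No field extension splits them. Thus To\"en's local triviality theorem for derived Azumaya algebras does not extend to monoidal dg categories.
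\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This article answers the following question, in which the ground field $k$ is algebraically closed:
\bigskip

{\it Does Wedderburn's theorem hold for dg categories? That is, let $\cM$ be a non-zero smooth and proper monoidal dg category, and suppose that left and right multiplication identify $\cM\otimes\cM^{rev}$ with the internal $\Hom$ object $\rep(\cM,\cM)$. Is $\cM$ a matrix algebra $\rep(\cA,\cA)$, for some smooth and proper dg category $\cA$?}
\bigskip

In \cite{Toen}, To\"en proved that the tensor product of dg categories has an internal $\Hom$ at the level of homotopy categories. In \cite{Tabuada}, Tabuada obtained both operations on the Morita homotopy category $\Hmo$ as derived functors on localization pairs. A monoidal model category for the theory up to quasi-equivalence was later given by Holstein and Lazarev \cite{HL}. These constructions make it possible to do algebra with dg categories in place of vector spaces. The question is whether the first structure theorem of algebra survives.

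The neighbouring questions have positive answers. In \cite{ToenAz}, To\"en proved that Azumaya dg \emph{algebras} are locally trivial for the \'etale topology, and deduced their cohomological classification. This was extended to connective ring spectra by Antieau and Gepner \cite{AG}, and beyond compactly generated categories by Stefanich \cite{Stefanich}. For \emph{semisimple} monoidal categories, Sanford and Snyder \cite{SS} identified the corresponding Brauer group of a field with the Galois cohomology group $H^3(-,\mathbb{G}_m)$. All of these Brauer groups vanish over an algebraically closed field.

We show that for monoidal dg categories the answer is no. In characteristic zero, the Brauer group of $\Hmo$ has a subgroup which surjects onto an infinite direct sum of copies of $\ZZ/2$ (Theorem~\ref{main}). Our classes survive every field extension, so they admit no description by Galois cohomology. They are represented by fully coherent monoidal structures (Section~\ref{coherent}). To our knowledge they are the first non-trivial classes over an algebraically closed field. One of them lives on an abelian fourfold isogenous to a product of elliptic curves with complex multiplication by
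$$\QQ(\sqrt{-3}),\quad \QQ(\sqrt{-11}),\quad \QQ(\sqrt{-219}),\quad \QQ(\sqrt{-803})\,.$$

The proof runs as follows. A matrix algebra contains objects of rank one. Hodge theory shows that our algebras contain no Chern characters of rank one. This is not yet a contradiction, since a non-zero complex may have zero Chern character. To close the gap we arrange that the algebra becomes a matrix algebra modulo $2$. We then lift truncations from characteristic $2$ to characteristic zero. This replaces any object of rank one by another, for which the relevant Chern characters do not vanish.

\section{Acknowledgments}

Several ingredients are due to others. The twisted convolution comes from Polishchuk's Heisenberg groupoids \cite{Pol1} \cite{Pol2}, and the functor $\Phi$ of Lemma~\ref{hyper} is his Schr\"odinger representation. The obstruction of Section~\ref{hodge} is suggested by the Clifford action on the cohomology of abelian varieties, see \cite{GLO}. Lemma~\ref{exist} uses Langton's elementary modifications \cite{Langton}, in the spirit of Abramovich and Polishchuk \cite{AP}. Deformations of $t$-structures over complete local rings have also been studied by Li, Macr\`i, Perry, Stellari and Zhao; we prove the statement that we need.

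\section{Preliminaries}\label{prelim}

We write $\Hmo$ for the category of small dg categories over a field $k$, localized at the Morita equivalences \cite{IMRN}. It is closed symmetric monoidal with unit $k$ and internal $\Hom$ $\rep(-,-)$. We replace each dg category by its category of perfect modules, and put $\End(\cA)=\rep(\cA,\cA)$. The dualizable objects are the categories $\Perf(\Lambda)$, where $\Lambda$ is a smooth and proper dg algebra \cite{ToenAz}. All functors are derived.

For smooth projective varieties $X$ and $X'$ we have, by \cite{Toen},
$$\Perf(X)\otimes\Perf(X')\simeq\Perf(X\times X')\simeq\rep(\Perf(X),\Perf(X'))\,.$$
Thus the morphisms $\Perf(X)\to\Perf(X')$ of $\Hmo$ are the isomorphism classes of kernels $N$, acting by $F\mapsto p_{2*}(N\otimes p_1^*F)$. Equivalences will always be given by kernels.

Let $Z$ be an abelian scheme with dual $\hat Z$ and addition $m$. We write $\langle x,\xi\rangle$ for the Poincar\'e bundle on $Z\times\hat Z$. A homomorphism $\psi:Z\to\hat Z$ defines a line bundle $\cP_\psi=\langle x,\psi y\rangle$ on $Z\times Z$, multiplicative in each variable. The dual homomorphism $\hat\psi:Z\to\hat Z$ satisfies $\langle x,\psi y\rangle\simeq\langle y,\hat\psi x\rangle$. We identify an elliptic curve with its dual by means of $\cO(0)$. The dual of an endomorphism $\beta$ is then its conjugate $\bar\beta$, and we put $\Tr\beta=\beta+\bar\beta$ and $\Nm\beta=\beta\bar\beta=\deg\beta$.

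We use four classical theorems.
\begin{enumerate}
\item[{\bf T1}] The Poincar\'e bundle of an abelian variety $Z$ is the kernel of an equivalence $\Perf(\hat Z)\to\Perf(Z)$, the Fourier transform \cite{Mukai}.
\item[{\bf T2}] Over an algebraically closed field, if $\psi=\hat\psi$, there is a line bundle $N$ on $Z$ with $m^*N\simeq (N\boxtimes N)\otimes\cP_\psi$ \cite[\S\S20, 23]{Mumford}.
\item[{\bf T3}] (Deuring) An elliptic curve over $\overline{\mathbb{F}}_2$, together with any one endomorphism, lifts to a discrete valuation ring which is a finite extension of the Witt ring $W(\overline{\mathbb{F}}_2)$ \cite[Ch.~13, \S5]{Lang}.
\item[{\bf T4}] On a product of complex elliptic curves, the ring of rational Hodge classes is generated by divisor classes \cite{Imai} \cite[\S3]{MZ}.
\end{enumerate}

\section{Azumaya algebras in $\Hmo$}

Let $\cM$ be a monoid in $\Hmo$. We denote its product by $*$, and the monoid with the reversed product by $\cM^{rev}$. The triple product gives, by adjunction, a morphism of monoids
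$$\Theta:\cM\otimes\cM^{rev}\longrightarrow\End(\cM),\qquad K\otimes K'\longmapsto (F\mapsto K*F*K')\,.$$

\begin{definition}
The monoid $\cM$ is an {\em Azumaya algebra} if it is non-zero and dualizable and $\Theta$ is an isomorphism. Two Azumaya algebras $\cM$ and $\cN$ are {\em similar} if there is an isomorphism of monoids $\cM\otimes\End(\cA)\simeq\cN\otimes\End(\cB)$, with $\cA$ and $\cB$ non-zero and dualizable. We write $\Br(\Hmo)$ for the set of similarity classes.
\end{definition}

\begin{remark}
For dualizable objects we have $\End(\cA)\simeq\cA^\vee\otimes\cA$ and $\End(\cA)\otimes\End(\cB)\simeq\End(\cA\otimes\cB)$. It follows, as for ordinary algebras, that $\Br(\Hmo)$ is an abelian group under $\otimes$, compare \cite{Vitale}. Its zero is the class of $\End(\cA)$, and the inverse of $[\cM]$ is $[\cM^{rev}]$.
\end{remark}

\begin{theorem}\label{main}
There are abelian fourfolds $Z_1,Z_2,\dots$ over $\Qbar$, and Azumaya algebra structures $\cM_r$ on $\Perf(Z_r)$, with the following property. Over any field $k\supset\Qbar$, a finite sum $\sum n_r[\cM_r]$ is non-zero in $\Br(\Hmo)$ as soon as one of the integers $n_r$ is odd.

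In particular, no $\cM_r$ becomes a matrix algebra over any field, and $\Br(\Hmo)$ is not finitely generated when $k$ is algebraically closed of characteristic zero.
\end{theorem}

The proof occupies Sections~\ref{conv} to \ref{examples}. We detect non-zero classes by the following notion.

\begin{definition}
An object $K$ of a monoid $\cM$ has {\em rank one} if $K\neq0$ and the morphism $K*-*K:\cM\to\cM$ of $\Hmo$ factors through the unit object $k$.
\end{definition}

\begin{lemma}\label{rankone}
An Azumaya algebra whose class is zero has an object of rank one.
\end{lemma}

\begin{proof}
Let $\cA=\Perf(\Lambda)$ be non-zero and dualizable. Then $\End(\cA)$ is the category of perfect $\Lambda$-bimodules, with product $\otimes_\Lambda$. Let $e=\Lambda\otimes_k\Lambda$, and let $\epsilon:\End(\cA)\to k$ take a bimodule to its underlying complex. We have natural isomorphisms
$$e*F*e\simeq\epsilon(F)\otimes e\,,\qquad \epsilon(S*e*T)\simeq\epsilon(S)\otimes\epsilon(T)\,.$$
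By the first, every matrix algebra has an object of rank one.

If $[\cM]=0$, it follows that some $\cM\otimes\End(\cA)$ has an object $K$ of rank one. The functor $\epsilon'=\mathrm{id}\otimes\epsilon:\cM\otimes\End(\cA)\to\cM$ is a restriction of scalars, so $\epsilon'(K)\neq0$. The second isomorphism gives
$$\epsilon'(K)*F*\epsilon'(K)\simeq\epsilon'\big(K*(F\otimes e)*K\big)$$
as dg functors of $F\in\cM$. The right hand side factors through $k$. Hence $\epsilon'(K)$ has rank one.
\end{proof}

\section{Twisted convolution}\label{conv}

\subsection{Unimodular pairs}
We work over a field or over a discrete valuation ring.

\begin{definition}
A {\em pair} $(Z,\psi)$ consists of an abelian scheme $Z$ and a homomorphism $\psi:Z\to\hat Z$. It is {\em unimodular} if $\psi-\hat\psi$ is an isomorphism. We denote by $\cM(Z,\psi)$ the category $\Perf(Z)$ with the product
$$F*G=m_*\big((F\boxtimes G)\otimes\cP_\psi\big)\,.$$
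\end{definition}

The unit is the structure sheaf of the origin. For any bracketing, the $n$-fold product is the direct image, along the sum $Z^n\to Z$, of the external product twisted by
\begin{equation}\label{nfold}
\bigotimes_{a<b}\langle x_a,\psi x_b\rangle\,.
\end{equation}
Over a field, $\cM(Z,\psi)$ is therefore a monoid in $\Hmo$, and
$$\cM(Z,\psi)^{rev}=\cM(Z,\hat\psi)\,,\qquad \cM(Z,\psi)\otimes\cM(Z',\psi')=\cM(Z\times Z',\psi\times\psi')\,.$$
By \eqref{nfold}, the functor $\Theta$ sends $U\in\Perf(Z\times Z)$ to the kernel
\begin{equation}\label{theta}
\Theta(U)=q_*\big(U(x,y)\otimes\langle x,\psi y\rangle\otimes\langle z,\hat\psi x+\psi y\rangle\big)\,,
\end{equation}
where $q(x,y,z)=(z,x+y+z)$. Over a discrete valuation ring we take \eqref{theta} as the definition of $\Theta$. It commutes with base change, because $q$ is smooth and proper.

\begin{proposition}\label{azumaya}
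Let $(Z,\psi)$ be a unimodular pair over a field. Then $\cM(Z,\psi)$ is an Azumaya algebra. An object $K$ has rank one if and only if
\begin{equation}\label{box}
\Theta(K\boxtimes K)\simeq L\boxtimes L'
\end{equation}
for some non-zero objects $L,L'$ of $\Perf(Z)$.
\end{proposition}

\begin{proof}
The homomorphism $h:Z\times Z\to\hat Z\times Z$ given by $h(x,y)=(\hat\psi x+\psi y,x+y)$ is an isomorphism, since $\hat\psi x+\psi y=\hat\psi(x+y)+(\psi-\hat\psi)y$. By \eqref{theta}, $\Theta$ is the composite of four equivalences: the tensor product with $\cP_\psi$, the functor $h_*$, the Fourier transform in the first variable, and the direct image by $(z,s)\mapsto(z,z+s)$. This proves the first claim. The second follows, because the kernels which factor through $k$ are the external products.
\end{proof}

\subsection{Hyperbolic pairs}
We now work over an algebraically closed field $\kappa$. For an abelian variety $Y$, let $(Y\times\hat Y,\psi_Y)$ be the pair whose line bundle at $((y,\eta),(y',\eta'))$ is $\langle y',\eta\rangle$.

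\begin{definition}
A pair $(Z,\psi)$ is {\em hyperbolic} if there is an isomorphism $Z\simeq Y\times\hat Y$ under which $\psi-\hat\psi$ becomes $\psi_Y-\hat\psi_Y$.
\end{definition}

Hyperbolic pairs are unimodular and stable under products. They are also stable under $\psi\mapsto\hat\psi$, as one sees from the automorphism $(y,\eta)\mapsto(y,-\eta)$.

\begin{lemma}\label{hyper}
Let $(Z,\psi)$ be hyperbolic and put $T=Y\times Y$. There are equivalences $\Phi,\Phi':\Perf(Z)\to\Perf(T)$ such that
$$\Theta_T=(\Phi'\boxtimes\Phi)\circ\Theta\circ(\Phi\boxtimes\Phi)^{-1}$$
preserves the standard $t$-structure of $\Perf(T\times T)$.
\end{lemma}

\begin{proof}
We first find an equivalence $\Phi$ with $\Phi(F*G)\simeq\Phi(F)\circ\Phi(G)$, where $\circ$ is the composition of kernels on $Y\times Y$. Apply {\bf T2} to the symmetric homomorphism $\psi-\psi_Y$. The tensor product with the resulting line bundle carries the product defined by $\psi_Y$ to the one defined by $\psi$. So we may assume $\psi=\psi_Y$. Denoting direct images by integrals, put
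$$\Phi(F)(a,b)=\int_\eta F(b-a,\eta)\otimes\langle a,\eta\rangle\,.$$
This is an equivalence by {\bf T1}. By base change and the projection formula, $\Phi(F)\circ\Phi(G)$ and $\Phi(F*G)$ are both the direct image of
$$F(y,\eta)\otimes G(y',\eta')\otimes\langle a,\eta'\rangle\otimes\langle a+y',\eta\rangle$$
under the map to $T$ with components $(a,a+y+y')$.

Let $\Phi'$ be the equivalence whose kernel is the transpose of the kernel of $\Phi^{-1}$. Then $\Phi'\boxtimes\Phi$ acts on kernels as conjugation by $\Phi$. For closed points $s,s'$ of $T$, the functor with kernel $N=\Theta_T(\cO_s\boxtimes\cO_{s'})$ therefore sends an object $G$ to $\cO_s\circ G\circ\cO_{s'}$. If $G$ is a line bundle, this is the structure sheaf of a point. Thus $R\Gamma(N\otimes(G\boxtimes G))\simeq\kappa$ for every line bundle $G$. Taking high powers of an ample bundle, we see that $N$ is a sheaf with Hilbert polynomial $1$, that is, the structure sheaf of a point.

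So the equivalence $\Theta_T$ sends points to points. It reaches every point, because no non-zero object is orthogonal to all points. Finally, a complex $U$ lies in degrees $\leq0$ if and only if $\Hom(U,\cO_t[i])=0$ for all closed points $t$ and all $i<0$. The lemma follows.
\end{proof}

\section{Leading terms}\label{leading}

Let $V$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $\KK$ and algebraically closed residue field $\kappa$. Let $\cX$ be smooth and projective over $V$, with special fiber $\iota:\cX_0\to\cX$. For $U\in\Perf(\cX)$ we write $U_0=\iota^*U$, and we call $U$ a \emph{model} of its generic fiber $U_\KK$. Since $\cX$ is regular, every object of $\Perf(\cX_\KK)$ has a model.

Fix an equivalence $\Perf(\cX_0)\simeq\Perf(T)$, with $T$ smooth and projective over $\kappa$. Neither $T$ nor the equivalence is assumed to lift to $V$. The standard $t$-structure of $T$ gives a bounded $t$-structure on $\Perf(\cX_0)$ with noetherian heart. The symbols $\cD^{\leq n}$, $\tau^{\leq n}$ and $\sH^n$ refer to this $t$-structure.

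\begin{definition}
A {\em leading term} of $K\in\Perf(\cX_\KK)$ is a morphism $U\to P[-n]$ in $\Perf(\cX)$ such that:
\begin{itemize}
\item[-] $U$ is a model of $K$ and $U_0\in\cD^{\leq n}$;
\item[-] $P_0$ is a non-zero object of the heart, and $\sH^n(U_0)\to P_0$ is an isomorphism.
\end{itemize}
\end{definition}

\begin{lemma}\label{exist}
Every non-zero object $K$ has a leading term.
\end{lemma}

\begin{proof}
There is a constant $c$ such that objects of $\cD^{\leq n}$ have no cohomology sheaves in degrees $>n+c$. If $U$ is a model of $K$ with $U_0\in\cD^{\leq n}$, the same vanishing holds for $U$, by Nakayama's lemma and properness, and hence for $K$. As $K\neq0$, there is a least $n$ for which such a model exists. After a shift, $n=0$.

Starting from such a model $U^0$, define models $U^j$ of $K$ by the triangles
$$U^{j+1}\longrightarrow U^j\longrightarrow\iota_*A_j\,,\qquad A_j=\sH^0(U^j_0)\,,$$
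where the second arrow is adjoint to the truncation $U^j_0\to A_j$. There is a triangle $A_j[1]\to\iota^*\iota_*A_j\to A_j$, and $U_0^j\to\iota^*\iota_*A_j$ is an isomorphism on $\sH^0$. The long exact sequence shows that $U_0^{j+1}\in\cD^{\leq0}$, so the construction continues. It also shows that $U^{j+1}_0\to U^j_0$ is zero on $\sH^0$ and invertible on $\sH^i$ for $i\leq-2$, and it gives an exact sequence
$$0\to\sH^{-1}(U^{j+1}_0)\to\sH^{-1}(U^j_0)\to A_j\to A_{j+1}\to0\,.$$
The heart is noetherian, so $A_j\to A_{j+1}$ is an isomorphism for large $j$. Discarding finitely many models, we assume this for all $j$. Then each $U_0^{j+1}\to U_0^j$ is an isomorphism on $\tau^{\leq-1}$ and zero on $\sH^0$.

Let $W$ be the homotopy limit of the $U^j$ in the quasi-coherent derived category of $\cX$. The functor $\iota^*$ commutes with homotopy limits. Indeed, $\iota_*$ is conservative and commutes with them, and $\iota_*\iota^*$ is the cone of $\pi$. Hence $W\to U^0$ identifies $\iota^*W$ with $\tau^{\leq-1}U_0^0$.

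We claim that $W$ is perfect. Embed $\cX$ in a projective space $\mathbb{P}^N_V$. For every $l$, the complex $R\Gamma(W(l))$ is a homotopy limit of perfect $V$-complexes, so it is derived $\pi$-complete. Its reduction $R\Gamma(\iota^*W(l))$ is a perfect $\kappa$-complex. By the derived Nakayama lemma, $R\Gamma(W(l))$ is perfect over $V$. Beilinson's resolution of the diagonal now shows that the direct image of $W$ on $\mathbb{P}^N_V$ is perfect. So $W$ has bounded coherent cohomology, which proves the claim.

Let $P$ be the cone of $W\to U^0$. Then $P_0\simeq A_0$, which is non-zero by the minimality of $n$. Thus $U^0\to P$ is a leading term.
\end{proof}

\begin{lemma}\label{unique}
If $U\to P[-n]$ and $U'\to P'[-n']$ are leading terms of the same object $K$, then $n=n'$ and $P_\KK\simeq P'_\KK$.
\end{lemma}

\begin{proof}
Suppose that $C_0\in\cD^{\leq a}$ and that $Q_0$ is in the heart. The perfect $V$-complex $R\Hom(C,Q)$ has reduction $R\Hom(C_0,Q_0)$, which lies in degrees $\geq-a$. So it is represented by a complex of free modules in degrees $\geq-a$. This has two consequences. First,
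\begin{equation}\label{vanish}
\Hom(C_\KK,Q_\KK[-b])=0\qquad\text{for } b>a\,.
\end{equation}
Second, $\Hom(P,P)$ is torsion-free, and so $P_\KK\neq0$.

The fiber of $U\to P[-n]$ has reduction in $\cD^{\leq n-1}$. By \eqref{vanish}, the map
\begin{equation}\label{univ}
\Hom(P_\KK,Q_\KK)\longrightarrow\Hom(K,Q_\KK[-n])
\end{equation}
is bijective for all $Q$ as above. In particular $\Hom(K,P_\KK[-n])\neq0$, and \eqref{vanish} with $C=U'$ gives $n\leq n'$. By symmetry $n=n'$. Now $P_\KK$ and $P'_\KK$ have the same universal property \eqref{univ}, so they are isomorphic.
\end{proof}

\begin{proposition}\label{positive}
Let $(\cZ,\psi)$ be a unimodular pair over $V$ with hyperbolic special fiber, and let $\ell$ be a prime invertible in $V$. Suppose that $\cM(\cZ_\KK,\psi)$ has an object of rank one. Then there are $P,Q,Q'\in\Perf(\cZ)$ with
$$\Theta(P_\KK\boxtimes P_\KK)\simeq Q_\KK\boxtimes Q'_\KK\,,$$
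such that $Q_\KK$ and $Q'_\KK$ have non-zero Chern characters in $H^*(\cZ_{\overline\KK},\QQ_\ell)$.
\end{proposition}

\begin{proof}
Let $K,L,L'$ be as in \eqref{box}, and let $\Phi,\Phi'$ be the equivalences of Lemma~\ref{hyper} for $\cZ_0$. By Lemma~\ref{exist}, choose leading terms
$$U\to P[-n]\,,\qquad W\to Q[-a]\,,\qquad W'\to Q'[-a']$$
of $K$, $L$ and $L'$, with respect to $\Phi$, $\Phi'$ and $\Phi$ respectively.

The external product of sheaves over $\kappa$ is exact, and is non-zero on non-zero sheaves. Hence $U\boxtimes U\to P\boxtimes P[-2n]$ is a leading term of $K\boxtimes K$ with respect to $\Phi\boxtimes\Phi$. By Lemma~\ref{hyper}, its image under $\Theta$ is a leading term of $L\boxtimes L'$ with respect to $\Phi'\boxtimes\Phi$. So is $W\boxtimes W'\to Q\boxtimes Q'[-a-a']$. Lemma~\ref{unique} gives the required isomorphism.

Since $\Phi'(Q_0)$ is a non-zero sheaf, its Hilbert polynomial is non-zero. So there is an object $G$ on $\cZ_0$ with $\chi(G,Q_0)\neq0$. By Riemann--Roch, the Chern character of $Q_0$ in $H^*(\cZ_0,\QQ_\ell)$ is non-zero. Smooth and proper base change identifies it with that of $Q_\KK$. The same argument applies to $Q'$.
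\end{proof}

\section{A Hodge theoretic obstruction}\label{hodge}

In this section $k=\CC$, and $[F]$ denotes the Chern character of $F$ in rational singular cohomology. For a pair $(Z,\psi)$, the formula
$$a*b=m_*\big((a\boxtimes b)\cdot[\cP_\psi]\big)$$
makes $H^*(Z,\QQ)$ an associative algebra, whose unit is the class $e$ of a point. By Grothendieck--Riemann--Roch we have $[F*G]=[F]*[G]$.

\begin{lemma}\label{elliptic}
Let $E$ be an elliptic curve, $\beta$ an endomorphism and $u=[\cO_E]$. In the algebra of the pair $(E,\beta)$, the class $z=2u+(\Tr\beta)e$ satisfies
$$z*z=\big((\Tr\beta)^2-4\Nm\beta\big)e\,.$$
It commutes with $H^0\oplus H^2$ and anticommutes with $H^1$.
\end{lemma}

\begin{proof}
Put $c_\beta=c_1(\cP_\beta)$. Then $c_\beta=(\mathrm{id}\times\beta)^*c$, where $c=m^*e-p_1^*e-p_2^*e$. The degree of $c_\beta$ on the fiber $\{(x,-x)\}$ of $m$ is $\Nm(1-\beta)-1-\Nm\beta=-\Tr\beta$. Also $\int c^2=-2$, so that $\int c_\beta^2/2=-\Nm\beta$. Hence
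$$u*u=-(\Tr\beta)u-(\Nm\beta)e\,,$$
which gives the formula for $z*z$. Clearly $z$ commutes with $u$ and $e$.

Let $a\in H^1$. The exchange of the two factors of $E\times E$ carries $c_\beta$ to $c_{\bar\beta}$. Therefore
$$u*a+a*u=m_*\big(p_2^*a\cdot(c_\beta+c_{\bar\beta})\big)=(\Tr\beta)\,m_*(p_2^*a\cdot c)=-(\Tr\beta)a\,,$$
since only the term $-p_1^*e$ of $c$ contributes. Thus $z*a+a*z=0$.
\end{proof}

\begin{definition}
A {\em diagonalization} of $(Z,\psi)$ is an isogeny $f:E_1\times\dots\times E_g\to Z$ from a product of elliptic curves, such that $\hat f\psi f=\diag(\beta_1,\dots,\beta_g)$ with $\beta_i\notin\ZZ$. The imaginary quadratic fields $\QQ(\beta_i)$ are called its {\em fields}.
\end{definition}

\begin{proposition}\label{obstruction}
Suppose that $(Z,\psi)$ has a diagonalization in which some field occurs an odd number of times. If $\Theta(P\boxtimes P)\simeq Q\boxtimes Q'$, then $[Q]=0$ or $[Q']=0$.
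\end{proposition}

\begin{proof}
By the projection formula, $f_*$ is an isomorphism from the graded tensor product of the algebras $H^*(E_i,\QQ)$ onto the algebra $H^*(Z,\QQ)$. It preserves Hodge classes, and we use it as an identification. Let $R$ be the space of Hodge classes. By {\bf T4} it is spanned by Chern characters, and so it is a subalgebra.

Let $I$ be the set of indices at which the given field occurs. Let $z\in R$ be the tensor product of the classes of Lemma~\ref{elliptic} for $i\in I$ and of the units for $i\notin I$. The numbers $(\Tr\beta_i)^2-4\Nm\beta_i$ are negative and $|I|$ is odd. Hence
$$z*z=-d\,e\qquad\text{with } d>0\,.$$
By the same lemma, $z$ commutes with every tensor whose total degree in the factors indexed by $I$ is even. For $i\in I$ and $j\notin I$ the curves $E_i$ and $E_j$ are not isogenous, so $H^1(E_i)\otimes H^1(E_j)$ contains no non-zero Hodge class. All divisor classes thus have even degree in the factors indexed by $I$. By {\bf T4}, so do all Hodge classes. Therefore $z$ is central in $R$.

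The hypothesis gives $P*F*P\simeq R\Gamma(Q\otimes F)\otimes Q'$ for all $F$, and so
$$[P]*x*[P]=\lambda(x)[Q']\quad\text{for all }x\in R\,,\qquad\text{where }\lambda(x)=\int_Z[Q]\cdot x\,.$$
Suppose $[Q]\neq0$. The Poincar\'e pairing is non-degenerate on Hodge classes, because polarizable Hodge structures are semisimple. So there is an $x\in R$ with $\lambda(x)=1$, and
$$z*[Q']=z*[P]*x*[P]=[P]*(z*x)*[P]=\lambda(z*x)[Q']\,.$$
Applying $z$ again gives $(\lambda(z*x)^2+d)[Q']=0$. Since $\lambda(z*x)$ is rational, $[Q']=0$.
\end{proof}

\section{Construction of the examples}\label{examples}

Let $\kappa=\overline{\mathbb{F}}_2$. We fix an isomorphism between $\CC$ and an algebraic closure of the fraction field of $W(\kappa)$.

\begin{proposition}\label{construct}
Let $p>200$ be a prime with $p\equiv3\pmod 8$. There is a unimodular pair $(\cZ,\psi)$ of relative dimension $4$, over a discrete valuation ring $V$ finite over $W(\kappa)$, such that:
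\begin{itemize}
\item[-] its special fiber is hyperbolic;
\item[-] its geometric generic fiber has a diagonalization in which $\QQ(\sqrt{-p})$ occurs exactly once.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E$ be the supersingular elliptic curve over $\kappa$. Its endomorphism ring is the ring of Hurwitz quaternions. Endomorphisms of $E^n$ are matrices over this ring, and the dual of a matrix $M$ is its conjugate transpose $M^\dagger$. For $Y=E^2$ we have $Y\times\hat Y=E^4$ and, in $2\times2$ blocks,
$$\psi_Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad J:=\psi_Y-\psi_Y^\dagger=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

(1) \emph{We diagonalize $J$ by an isogeny of odd degree.} By the three squares theorem, $p=r^2+s^2+t^2$, and $r,s,t$ are necessarily odd. Put
$$\alpha=\mathbf{i}+\mathbf{j}+\mathbf{k}\,,\qquad\alpha'=r\mathbf{i}+s\mathbf{j}+t\mathbf{k}\,,$$
$$\nu=\Nm(\alpha+4\alpha')=3+16p+8(r+s+t)\,.$$
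The values of $\nu$ for $\alpha'$ and for $-\alpha'$ add up to $6+32p$, which is prime to $3$. So we may assume $3\nmid\nu$. We also have $p\nmid\nu$, because $0<|3+8(r+s+t)|\leq3+8\sqrt{3p}<p$.

Let $D=\diag(\frac{1+\alpha}{2},\frac{1+\alpha'}{2})$ and $A=D-D^\dagger=\diag(\alpha,\alpha')$. Define endomorphisms of $E^4$ and of $E^2$ by
$$f_1=\begin{pmatrix}1&1\\D&D^\dagger\end{pmatrix},\qquad g=\begin{pmatrix}1&2\alpha\alpha'\\2&3\end{pmatrix}.$$
The degree of $f_1$ is $\deg A=3p$. Since $g\equiv1\pmod 2$, it too is an isogeny of odd degree. Multiplying out, and using $\alpha^2=-3$, we find
$$f_1^\dagger Jf_1=\diag(-A,A)\,,\qquad g^\dagger Ag=\diag(\alpha+4\alpha',\gamma)$$
for some pure quaternion $\gamma$. Taking degrees gives $\nu\Nm\gamma=3p(\deg g)^2$. So $f=f_1\cdot\diag(1,g)$ has odd degree $d$, and
$$f^\dagger Jf=\diag(a_1,a_2,a_3,a_4)\,,$$
where the $a_i$ are pure quaternions whose norms are $3$, $p$, $\nu$ and $3p\nu$ up to squares. Neither $p\nu$ nor $3\nu$ is a square. Hence exactly one of the fields $\QQ(a_i)$ is isomorphic to $\QQ(\sqrt{-p})$.

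(2) \emph{We choose $\psi$ on the special fiber.} The diagonal entries $\beta_i$ of $f^\dagger\psi_Yf$ satisfy $\beta_i-\bar\beta_i=a_i$. As $d$ is odd, we can add integers to the $\beta_i$ so that $d^2$ divides every $\Tr\beta_i$. Put
$$B=\diag(\beta_1,\dots,\beta_4)\,,\qquad\psi_0=(f^\dagger)^{-1}Bf^{-1}\,.$$
Then $\psi_0-\psi_0^\dagger=J$. Since $df^{-1}$ is integral, so are $d^2\psi_0$ and
$$2\psi_0=J+(f^\dagger)^{-1}(B+B^\dagger)f^{-1}\,.$$
Thus $\psi_0$ is integral, and $(E^4,\psi_0)$ is a hyperbolic pair.

(3) \emph{We lift.} By {\bf T3}, each $(E,\beta_i)$ lifts to a pair $(\mathcal{E}_i,\beta_i)$, over a common ring $V$. The $d$-torsion of $\prod\mathcal{E}_i$ is \'etale over $V$, so $\ker f$ lifts to a finite \'etale subgroup scheme. Let $f:\prod\mathcal{E}_i\to\cZ$ be the quotient, and put $\psi=\hat f^{-1}Bf^{-1}$. Then $d^2\psi$ is a homomorphism $\cZ\to\hat\cZ$. It kills the \'etale group scheme $\cZ[d^2]$, because it does so on the special fiber. So $\psi$ is a homomorphism, and it lifts $\psi_0$. The map $\psi-\hat\psi$ is an isomorphism since its special fiber is. Finally $f$ is a diagonalization of the geometric generic fiber, with fields $\QQ(\beta_i)=\QQ(a_i)$.
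\end{proof}

\begin{remark}
The bound on $p$ and the choice of sign serve only to tell the fields apart. The choice $(r,s,t)=(1,1,3)$ gives $p=11$, $\nu=219$ and the four distinct fields of the introduction. The proof below applies to this pair as well.
\end{remark}

We can now establish the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose primes $p_1,p_2,\dots$ and corresponding pairs as in Proposition~\ref{construct}. By Dirichlet's theorem we can do so inductively, in such a way that $\QQ(\sqrt{-p_r})$ is not a field of any earlier pair. Elliptic curves with complex multiplication are defined over $\Qbar$. So are the finite subgroups of abelian varieties over $\Qbar$, and the homomorphisms between such varieties. The geometric generic fibers therefore come from pairs $(Z_r,\psi_r)$ over $\Qbar$. By Proposition~\ref{azumaya}, $\cM_r=\cM(Z_r,\psi_r)$ is an Azumaya algebra.

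The class $\sum n_r[\cM_r]$ is that of $\cM(Z,\psi)$, where $(Z,\psi)$ is the product over $r$ of $|n_r|$ copies of $(Z_r,\psi_r)$ or of $(Z_r,\hat\psi_r)$, according to the sign of $n_r$. Its base change to $\CC$ is the geometric generic fiber of a unimodular pair $(\cZ,\psi)$ with hyperbolic special fiber, over some $V$ finite over $W(\kappa)$. Let $r$ be the largest index with $n_r$ odd. In the product diagonalization, the field $\QQ(\sqrt{-p_r})$ does not occur in the earlier factors. It occurs $|n_r|$ times in those of index $r$, and an even number of times in the later ones. So it occurs an odd number of times.

Suppose that the class vanishes over a field $k\supset\Qbar$. By Lemma~\ref{rankone} and Proposition~\ref{azumaya}, there are non-zero objects $K,L,L'$ on $Z_k$ satisfying \eqref{box}. These objects and this isomorphism are defined over a finitely generated $\Qbar$-subalgebra of $k$. Specializing at a general closed point, we obtain a non-zero solution of \eqref{box} over $\Qbar$. This gives a solution over $\overline\KK=\CC$, and hence over a finite extension of $\KK$. We replace $V$ by its integral closure in this extension, which does not change the special fiber.

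Proposition~\ref{positive}, with the comparison between \'etale and singular cohomology, now gives objects $P,Q,Q'$ on $Z_\CC$ such that
$$\Theta(P\boxtimes P)\simeq Q\boxtimes Q'\,,\qquad[Q]\neq0\,,\qquad[Q']\neq0\,.$$
This contradicts Proposition~\ref{obstruction}.

It follows that the subgroup generated by the $[\cM_r]$ surjects onto $\bigoplus_r\ZZ/2$. Hence the abelian group $\Br(\Hmo)$ is not finitely generated.
\end{proof}

\section{Relation with coherent monoidal structures}\label{coherent}

The category $\Hmo$ is the homotopy category of a symmetric monoidal $\infty$-category, see \cite{Cohn}. A monoid in $\Hmo$ need not come from an associative algebra in this $\infty$-category, but ours do.

\begin{lemma}
For every pair $(Z,\psi)$ over a field, $\cM(Z,\psi)$ underlies an associative algebra in the $\infty$-category of dg categories up to Morita equivalence.
\end{lemma}

\begin{proof}
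By \cite{Toen}, the space of morphisms $\Perf(Z)^{\otimes n}\to\Perf(Z)$ is the space of objects of $\Perf(Z^n\times Z)$. The kernel of the $n$-fold product is the line bundle \eqref{nfold}, placed on the graph of the sum. A sheaf has no negative self-extensions, so the component of this kernel is a $1$-type. These components form a non-symmetric operad in groupoids. An associative algebra structure with these operations therefore amounts to associativity and unit isomorphisms satisfying the pentagon and triangle axioms.

All the line bundles involved are rigidified at the origin, and we take the isomorphisms which respect the rigidifications. The axioms hold because a rigidified line bundle on an abelian variety has no non-trivial automorphism.
\end{proof}

\begin{corollary}
Theorem~\ref{main} also holds for the Brauer group defined by the same recipe from coherently associative monoidal dg categories.
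\end{corollary}

\begin{proof}
The Azumaya condition is tested in $\Hmo$, and an equivalence of associative algebras induces an isomorphism of monoids in $\Hmo$.
\end{proof}

\begin{remark}
We have not determined the orders of the classes $[\cM_r]$. The argument concerns small dg categories in characteristic zero. It leaves open the case of positive characteristic, and it does not exclude a splitting of the ind-completion of $\cM_r$ by a presentable category which is not compactly generated.
\end{remark}

\end{document}
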